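\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\link}{\operatorname{link}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\kk}{\mathbb K}

\title{Link Chordality and the Limits of Fr\"oberg's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedetti and Pavelka proved that a subflag complex $\Delta$ is skeleton-E-chordal exactly when its Alexander dual $\Delta^\vee$ is vertex-decomposable. We give an equivalence without the subflag assumption, and determine how far it can be extended.
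\begin{compactenum}[\rm (1)]
\item $\Delta^\vee$ is vertex-decomposable $\Longleftrightarrow$ every nonempty induced subcomplex of $\Delta$ has a link-simplicial vertex. We call such complexes link-chordal.
\item $\Delta$ skeleton-E-chordal or underclosed $\Rightarrow$ $\Delta$ tail-chordal $\Rightarrow$ $\Delta$ link-chordal. Here tail-chordality is a labeling condition on pairs of faces that differ only in their minimum.
\item In dimension two, link-chordality is the weakest chordality defined by a local notion of simplicial vertex that makes $\Delta^\vee$ sequentially Cohen--Macaulay. No such notion characterizes shellability or sequential Cohen--Macaulayness of $\Delta^\vee$.
\item For fixed $\dim\Delta\ge2$, vertex-decomposability of $\Delta^\vee$ is decidable in polynomial time, while shellability of $\Delta^\vee$ is NP-complete. Recognizing linear quotients is NP-complete even for squarefree cubic ideals with a linear resolution over every field.
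\end{compactenum}
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A graph is \emph{chordal} if it has no induced cycle of length four or more. Dirac \cite{Dir61} recognized these graphs by their simplicial vertices, and Fulkerson and Gross \cite{FG65} by their vertex labelings. Fr\"oberg \cite{Fro90} showed that they are the graphs whose non-edges generate an ideal with a linear resolution. Under Alexander duality, chordality of a graph thus matches three properties that in general are increasingly weak: vertex-decomposability, shellability, and sequential Cohen--Macaulayness \cite{ER98,Woo11,BP26}.

Many authors have looked for the same picture in higher dimensions. Let $I_d(\Delta)$ be the ideal generated by the $(d+1)$-sets of vertices that are not faces of $\Delta$. Emtander \cite{Emt10} gave a labeling condition under which $I_d(\Delta)$ has a linear resolution. Woodroofe \cite{Woo11} gave a condition on simplicial vertices, and Bigdeli, Yazdan Pour and Zaare-Nahandi \cite{BYZ17} a more general one on simplicial ridges. Ridge-chordality follows from vertex-decomposability of the dual \cite{Nik19,BF20}, but not from its shellability \cite{BB21}. None of these conditions is an equivalence.

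In 2026, Benedetti and Pavelka \cite{BP26} obtained an equivalence for a special class. They call $\Delta$ \emph{skeleton-E-chordal} if, under some labeling, whenever two faces have equal size and equal maximum, all subsets of their union of that size are faces. They call $\Delta$ \emph{subflag} if it is a skeleton of a flag complex. Their main theorem reads:
\begin{quote}\em
If $\Delta$ is skeleton-E-chordal, then $\Delta^\vee$ is vertex-decomposable. If $\Delta^\vee$ is vertex-decomposable, then the $1$-skeleton of $\Delta$ is chordal. For subflag $\Delta$, the three conditions are equivalent.
\end{quote}
A subflag complex is determined by its graph and its dimension. We treat arbitrary complexes.

Call a vertex $v$ \emph{link-simplicial} if every missing face of its link is a face of $\Delta$, and the link is link-chordal. Call $\Delta$ \emph{link-chordal} if it can be emptied by repeatedly deleting link-simplicial vertices. The recursion stops because links have smaller dimension.

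\begin{mainthm}[Theorems \ref{thm:main} \& \ref{thm:tail}]\label{mt:1}
For every simplicial complex $\Delta$, the following are equivalent:
\begin{compactenum}[\rm (a)]
\item $\Delta$ is link-chordal;
\item every nonempty induced subcomplex of $\Delta$ has a link-simplicial vertex;
\item $\Delta^\vee$ is vertex-decomposable.
\end{compactenum}
They hold as soon as, under some labeling, the condition of skeleton-E-chordality is met by the pairs of faces of size at least two that differ only in their minimum.
\end{mainthm}

The equivalence of (a) and (c) is elementary. It dualizes the definition of vertex-decomposability, as do the vertex splittable ideals of Moradi and Khosh-Ahang \cite{MK16}; see also \cite{DN26}. Condition (b) adds that the deletions never need to be undone, which gives an efficient test. The last sentence weakens the hypothesis of Benedetti and Pavelka. It also covers underclosed complexes, for which Dochtermann, Goeckner and Pavelka \cite{DGP26} proved vertex-decomposability of the dual of $I_d(\Delta)$ in the pure case.

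One would like more: a definition without recursion, and a similar theorem for shellable or Cohen--Macaulay duals. The latter would be the full generalization of Fr\"oberg's theorem. We prove that neither can be had by the usual means. A rule for deleting a face is \emph{local} if it depends only on the subcomplex induced on the vertices of its star. A labeling condition has \emph{bounded width} if it forbids finitely many ordered induced subcomplexes.

\begin{mainthm}[Theorems \ref{thm:width} \& \ref{thm:max}, Corollary \ref{cor:norule}, Proposition \ref{prop:ridge}]\label{mt:2}
Among complexes of dimension at most two:
\begin{compactenum}[\rm (i)]
\item If a local rule for deleting vertices empties only complexes with sequentially Cohen--Macaulay dual, then it empties only link-chordal complexes. No such rule characterizes shellability or sequential Cohen--Macaulayness of the dual.
\item No labeling condition of bounded width characterizes vertex-decomposability, shellability, or sequential Cohen--Macaulayness of the dual.
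\item No local rule for deleting above vertices or edges characterizes the pure $2$-complexes for which $I_2(\Delta)$ has a linear resolution.
\end{compactenum}
\end{mainthm}

This does not exclude criteria in terms of cycles, such as those of \cite{CF15,ANS16}. For shellability, however, our last result excludes every efficient criterion, unless $\mathrm P=\mathrm{NP}$.

\begin{mainthm}[Corollary \ref{cor:alg}, Theorem \ref{thm:NP}, Proposition \ref{prop:CM}]\label{mt:3}
Fix $d\ge2$. For $d$-dimensional complexes $\Delta$, deciding whether $\Delta^\vee$ is
\begin{compactenum}[\rm (i)]
\item vertex-decomposable takes polynomial time;
\item shellable is NP-complete;
\item sequentially Cohen--Macaulay over a fixed prime field takes polynomial time.
\end{compactenum}
Moreover, deciding whether a squarefree cubic monomial ideal has linear quotients is NP-complete, even if the ideal is known to have a linear resolution over every field.
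\end{mainthm}

Part (iii) follows quickly from a theorem of Bayer and Stillman \cite{BS87}; the substantial part is (ii). Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW19} proved that shellability and vertex-decomposability are both NP-hard in fixed dimension. The ideals dual to their complexes have unbounded degree. In Fr\"oberg's setting the degree is bounded, and there the two problems behave differently. Degree three is optimal, since in degree two linear quotients amount to graph chordality.

\section{Chordality via links}

All complexes are finite. The complex $\Delta$ always contains $\emptyset$, while its dual may be void. We write $V(\Delta)$ for the vertex set, $\Delta|_W$ for the subcomplex induced on $W$, and $A+v$, $A-v$ for adding and removing an element. A \emph{missing face} is a minimal subset of $V(\Delta)$ not in $\Delta$; it has at least two elements. A \emph{labeling} is a total order on $V(\Delta)$, and $\Delta_{\le v}$ is the subcomplex induced on the vertices $\le v$. For a set $X\supseteq V(\Delta)$, put
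\[\Delta^X=\{F\subseteq X: X-F\notin\Delta\},\qquad \Delta^\vee=\Delta^{V(\Delta)}.\]

A vertex of a complex is \emph{shedding} if no facet of its link is a facet of its deletion. A complex is \emph{vertex-decomposable} if it is void, or a simplex (possibly $\{\emptyset\}$), or has a shedding vertex with vertex-decomposable link and deletion. Vertex-decomposable complexes are shellable, and shellable complexes are sequentially Cohen--Macaulay over every field. In a shellable complex, the facets of maximal size generate a shellable complex. For these facts see \cite{BW96}.

Let $\Delta^{(k)}$ consist of the subsets of $V(\Delta)$ all of whose $(k+1)$-subsets lie in $\Delta$. Its Stanley--Reisner ideal is $I_k(\Delta)$. We use the following standard criterion, in which the zero ideal counts as linear.

\begin{lemma}[Duval \cite{Duv96}, Eagon--Reiner \cite{ER98}, Hochster's formula \cite{MS05}]\label{lem:hom}
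$\Delta^\vee$ is sequentially Cohen--Macaulay over $\kk$ if and only if $I_k(\Delta)$ has a linear resolution over $\kk$ for every $k\ge1$. The ideal $I_k(\Delta)$ has one if and only if $\widetilde H_i(\Delta^{(k)}|_W;\kk)=0$ for all $i\ge k$ and all $W$.
\end{lemma}

In particular, if $\Delta$ is $2$-dimensional and contains no boundary of a tetrahedron, then
\begin{equation}\label{eq:H2}
I_2(\Delta)\text{ has a linear resolution over }\kk\quad\Longleftrightarrow\quad H_2(\Delta;\kk)=0 .
\end{equation}

\subsection{Link-simplicial vertices and vertex-decomposability}

\begin{definition}
By induction on the number of vertices, we say that:
\begin{compactitem}
\item $v$ is \emph{$\partial$-simplicial} in $\Delta$ if every missing face of $\link(v,\Delta)$ is a face of $\Delta$. Equivalently, no missing face of $\Delta$ has all its proper subsets in $\link(v,\Delta)$.
\item $v$ is \emph{link-simplicial} in $\Delta$ if it is $\partial$-simplicial and $\link(v,\Delta)$ is link-chordal.
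\item $\Delta$ is \emph{link-chordal} if it has a labeling in which each $v$ is link-simplicial in $\Delta_{\le v}$.
\end{compactitem}
\end{definition}

\begin{example}\label{ex:dim2}
Simplices and $0$-dimensional complexes are link-chordal. In a graph, link-simplicial means simplicial, so link-chordal means chordal. In a $2$-complex, $v$ is link-simplicial if and only if its neighbors are pairwise adjacent, its link is a chordal graph, and each $3$-cycle of its link bounds a triangle of $\Delta$.
\end{example}

\begin{lemma}\label{lem:her}
Let $W\subseteq V(\Delta)$. A link-simplicial vertex of $\Delta$ that lies in $W$ is link-simplicial in $\Delta|_W$. If $\Delta$ is link-chordal, so is $\Delta|_W$.
\end{lemma}

\begin{proof}
We use induction on $|V(\Delta)|$. The link of $v$ in $\Delta|_W$ is an induced subcomplex of $\link(v,\Delta)$, so it is link-chordal by induction. Its missing faces are missing faces of $\link(v,\Delta)$ contained in $W$, so they belong to $\Delta|_W$. This proves the first claim. The second follows by applying the first to each $\Delta_{\le v}$ with $v\in W$.
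\end{proof}

\begin{theorem}\label{thm:main}
For any complex $\Delta$ and any $X\supseteq V(\Delta)$, the following are equivalent:
\begin{compactenum}[\rm (a)]
\item $\Delta$ is link-chordal;
\item every nonempty induced subcomplex of $\Delta$ has a link-simplicial vertex;
\item $\Delta^X$ is vertex-decomposable.
\end{compactenum}
\end{theorem}

\begin{proof}
Lemma \ref{lem:her} gives (a) $\Rightarrow$ (b), and repeated deletion gives the converse. We prove (a) $\Leftrightarrow$ (c) by induction on $|X|$, the case $X=\emptyset$ being trivial. Put $\Gamma=\Delta^X$. For $v\in X$,
\begin{equation}\label{eq:dual}
\link(v,\Gamma)=\del(v,\Delta)^{X-v},\qquad \del(v,\Gamma)=\link(v,\Delta)^{X-v},
\end{equation}
where for $v\notin V(\Delta)$ the second complex is the simplex on $X-v$. The facets of $\link(v,\Gamma)$ are the sets $X-A-v$, with $A\subseteq X-v$ a minimal non-face of $\Delta$. So a vertex $v$ of $\Gamma$ is shedding if and only if
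\begin{equation}\label{eq:shed}
\text{every minimal non-face $A\subseteq X-v$ has an element $y$ with $A-y+v\notin\Delta$.}
\end{equation}
Condition \eqref{eq:shed} holds if $v\notin V(\Delta)$, and it holds vacuously if $v\notin V(\Gamma)$. For $v\in V(\Delta)$ it implies that $v$ is $\partial$-simplicial, and the converse is true when $X=V(\Delta)$.

(a) $\Rightarrow$ (c): Choose $v\in X-V(\Delta)$ if possible. Otherwise let $v$ be the largest vertex in a link-chordal labeling. In both cases \eqref{eq:shed} holds, and both complexes in \eqref{eq:dual} are vertex-decomposable by induction. Either $v$ is a shedding vertex of $\Gamma$, or $\Gamma=\del(v,\Gamma)$. Hence $\Gamma$ is vertex-decomposable.

(c) $\Rightarrow$ (a): If $\Gamma$ is void, then $\Delta$ is a simplex. Otherwise some $v\in X$ satisfies \eqref{eq:shed} and makes both complexes in \eqref{eq:dual} vertex-decomposable. (If $\Gamma$ is a simplex, take $v\notin V(\Gamma)$, which exists because $X\notin\Gamma$.) By induction $\del(v,\Delta)$ is link-chordal. If $v\notin V(\Delta)$, we are done. Otherwise $v$ is $\partial$-simplicial and its link is link-chordal by induction, so we give $v$ the largest label.
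\end{proof}

\begin{corollary}\label{cor:alg}
Suppose $\Delta$ has $n$ vertices and is given by its missing faces, all of size at most $k$. Then vertex-decomposability of $\Delta^\vee$ can be decided in time $n^{O(k)}$. This applies to $d$-dimensional complexes, with $k=d+2$.
\end{corollary}

\begin{proof}
If there are no missing faces, the answer is yes. Otherwise, delete link-simplicial vertices for as long as possible. By Lemma \ref{lem:her}, this empties $\Delta$ if and only if $\Delta$ is link-chordal, whatever choices are made. At most $n^2$ vertex tests are needed.

Checking whether $v$ is $\partial$-simplicial takes time $n^{O(k)}$. If it is, the missing faces of its link are exactly the sets $A-v$, where $A\ni v$ is a missing face of size at least three. They have size at most $k-1$, so we test the link recursively. The running time satisfies $T_k\le n^2(n^{O(k)}+T_{k-1})$.
\end{proof}

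\subsection{Shellings of the dual in dimension two}

Let $H$ be a set of triples of a set $V$. Let $\Delta(H)$ be the complex with triangles $H$ and complete $1$-skeleton on $V$. Let $\Gamma(H)$ be the complex with facets $V-t$, for the triples $t\notin H$. A \emph{clique} of $H$ is a set all of whose triples are in $H$. If $H$ has no clique of size four, then $\Delta(H)^\vee=\Gamma(H)$.

For a triple $t\notin H$, put
\[N(t)=\{s\in V-t:\ \text{the three triples of $t+s$ that contain $s$ are in $H$}\}.\]
Call $t$ \emph{addable} if $t\cup N(t)$ is a clique of $H+t$. This is automatic when $|N(t)|\le1$. Call $H$ \emph{completable} if all remaining triples can be added one at a time, each being addable at its turn. The first claim below is Dochtermann's criterion by exposed circuits \cite{Doc21}, read in reverse.

\begin{lemma}\label{lem:add}
$\Gamma(H)$ is shellable if and only if $H$ is completable. In particular, if $\Delta(H)$ is link-chordal, then $H$ is completable.
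\end{lemma}

\begin{proof}
The facet $V-t$ may follow the facets of $\Gamma(H+t)$ in a shelling if and only if every triple $t'\notin H+t$ has an element $s\notin t$ such that $t+s$ contains a triple outside $H+t$. This says that no such $t'$ lies in $t\cup N(t)$. So shellings are completions in reverse order. The second claim follows from Theorem \ref{thm:main}, because $\Gamma(H)$ is void or generated by the facets of maximal size of $\Delta(H)^\vee$.
\end{proof}

\begin{example}\label{ex:ABL}
Let $H$ consist of the triangles of the collapsible complex
\[125,\,134,\,136,\,137,\,145,\,167,\,234,\,236,\,237,\,247,\,256,\,456,\,467\]
from \cite{ABL17}. No vertex of $\Delta(H)$ is link-simplicial. Indeed, the links of $1$ and $2$ contain the $3$-cycles $367$ and $347$, which are not in $H$. The links of $3,4,5,6,7$ contain the induced cycles $1426$, $132765$, $1264$, $132547$, $13246$, respectively.

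On the other hand $N(367)=\{1\}$, and $\Delta(H+367)$ is link-chordal: delete $1,5,6,3$ in this order. So $\Delta(H)^\vee=\Gamma(H)$ is shellable, although $\Delta(H)$ is not link-chordal.
\end{example}

\section{Chordality via vertex labelings}

\subsection{A weaker sufficient condition}

\begin{definition}
A complex $\Delta$ is \emph{tail-chordal} if it has a labeling with the following property. Whenever $\sigma\neq\emptyset$, $a<b<\min\sigma$, and $\sigma+a$, $\sigma+b$ are faces, all proper subsets of $\sigma+a+b$ are faces.
\end{definition}

Recall that $\Delta$ is \emph{underclosed} if, under some labeling, a set is a face whenever it has the same size and minimum as some face and is componentwise at most that face. (Requiring this only of facets gives the same notion \cite[Section 2.3]{BP26}.)

\begin{theorem}\label{thm:tail}
Skeleton-E-chordal complexes and underclosed complexes are tail-chordal. Tail-chordal complexes are link-chordal, so their duals are vertex-decomposable.
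\end{theorem}

\begin{proof}
The faces $\sigma+a$ and $\sigma+b$ have equal size and maximum, which settles the skeleton-E-chordal case. For $s\in\sigma$, the set $\sigma+a+b-s$ has minimum $a$ and is componentwise at most $\sigma+a$, which settles the underclosed case.

Now fix a tail-chordal labeling, with largest vertex $v$. The induced labelings of $\del(v,\Delta)$ and $\link(v,\Delta)$ are tail-chordal; for the link, apply the condition to $\sigma+v$. By induction both complexes are link-chordal. Let $A$ be a missing face of $\link(v,\Delta)$, with smallest elements $a<b$, and put $\sigma=A-a-b+v$. Then $\sigma+a$ and $\sigma+b$ are faces of $\Delta$. So $A$, a proper subset of $\sigma+a+b$, is a face of $\Delta$. Hence $v$ is link-simplicial.
\end{proof}

\begin{example}
View the Fano plane as a $2$-complex with seven triangles. It is tail-chordal under every labeling, since its graph is complete and no two triangles share an edge. It is neither skeleton-E-chordal nor underclosed. Indeed, take two triangles through the largest vertex. Either property would give a triangle on their other four vertices, and there is none.
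\end{example}

\begin{remark}
A $\partial$-simplicial vertex is simplicial in the $1$-skeleton, so link-chordal complexes have chordal $1$-skeleta. Subflag complexes with chordal $1$-skeleton are skeleton-E-chordal. Thus Theorems \ref{thm:main} and \ref{thm:tail} contain the main theorem of \cite{BP26}.
\end{remark}

\subsection{No labeling condition of bounded width is exact}

Let $\mathcal P$ be a family of labeled complexes on at most $k$ vertices, taken up to order-preserving isomorphism. Call $\Delta$ \emph{$\mathcal P$-chordal} if, under some labeling, all its induced subcomplexes on at most $k$ vertices belong to $\mathcal P$. In bounded dimension, tail-chordality and the five skeleton chordalities defined by labelings in \cite{BP26} are of this form.

\begin{theorem}\label{thm:width}
If all link-chordal complexes of dimension at most two are $\mathcal P$-chordal, then some $\mathcal P$-chordal $2$-complex has a dual that is not sequentially Cohen--Macaulay over any field.
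\end{theorem}

\begin{proof}
We may assume $k\ge3$. Let $Z$ be a set of size $3k(k+1)$. For each forest $F$ on $Z$, take two new vertices $p_F,q_F$. Let $\Lambda$ have complete $1$-skeleton and triangles $e+p_F$, $e+q_F$, for all $F$ and all edges $e$ of $F$. The links of the new vertices are forests, and deleting these vertices leaves a complete graph. So $\Lambda$ is link-chordal. Fix a labeling that proves it $\mathcal P$-chordal.

Let $C$ be the labeled cycle $1,2,\dots,k+1$. Cut $Z$, in its order, into three consecutive blocks of size $k(k+1)$. Choose $F$ to consist, within each block, of disjoint order-preserving copies of the $k+1$ paths $C-j$. Some block $B$ has neither $p_F$ nor $q_F$ between its least and greatest elements.

Let $\Omega$ be the suspension of $C$ with apices $p,q$, together with all remaining edges. Order $p$, $q$ and the whole of $C$ in the same way as $p_F$, $q_F$ and $B$. For each $j$, the labeled complex $\del(j,\Omega)$ is isomorphic to the subcomplex of $\Lambda$ induced on $p_F$, $q_F$ and the copy of $C-j$ in $B$. Any $k$ vertices of $\Omega$ miss some $j$, so $\Omega$ is $\mathcal P$-chordal. But $\Omega$ contains a $2$-sphere and no boundary of a tetrahedron. We conclude by \eqref{eq:H2} and Lemma \ref{lem:hom}.
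\end{proof}

This proves Main Theorem \ref{mt:2}(ii). It also shows that some link-chordal $2$-complexes are not tail-chordal.

\section{Chordality via simplicial vertices and faces}

\subsection{Link-chordality is the weakest local notion}

The \emph{neighborhood} of $v$ is the subcomplex induced on $v$ and its neighbors. A \emph{local rule} $R$ declares certain vertices \emph{$R$-simplicial}, depending only on the isomorphism type of their neighborhood, rooted at $v$. A complex is \emph{$R$-chordal} if it has a labeling in which each $v$ is $R$-simplicial in $\Delta_{\le v}$. Link-simpliciality is a local rule, and so are the five types of skeleton-simplicial vertices in \cite{BP26}.

We test a rule by duplicating a vertex. In a chordal graph, adding a non-adjacent twin of $v$ preserves chordality exactly when $v$ is simplicial. The next lemma extends one direction of this fact.

\begin{lemma}\label{lem:twin}
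Let $L=\link(v,\Delta)$, let $v'$ be a new vertex, and let $\Theta=\Delta\cup(v'*L)$. If $\Theta^\vee$ is sequentially Cohen--Macaulay over $\kk$, then $v$ is $\partial$-simplicial in $\Delta$, and $L^\vee$ is sequentially Cohen--Macaulay over $\kk$.
\end{lemma}

\begin{proof}
Since $vv'\notin\Theta$, a face of $\Theta^{(k)}$ containing both $v$ and $v'$ has at most $k$ elements.

Suppose $A$ is a missing face of $L$ that is not in $\Delta$, and let $|A|=k+1$. Then $\Theta^{(k)}|_{A+v+v'}$ has dimension $k$. It contains the suspension of $\partial A$ with apices $v,v'$, which is a $k$-sphere. This contradicts Lemma \ref{lem:hom}, so $v$ is $\partial$-simplicial.

Now let $k\ge1$ and $W\subseteq V(L)$, and put $Y=\Theta^{(k+1)}|_{W+v+v'}$. A set $F\subseteq W$ lies in the link of $v$ in $Y$ if and only if its $(k+1)$-subsets are in $L$ and its $(k+2)$-subsets are in $\Delta$. As $v$ is $\partial$-simplicial, the first condition implies the second. So these sets form $L^{(k)}|_W$, and the same holds for $v'$.

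Let $z$ be an $i$-cycle of $L^{(k)}|_W$, with $i\ge k$. Then $v*z-v'*z$ is an $(i+1)$-cycle of $Y$. By Lemma \ref{lem:hom}, it equals $\partial c$ for some chain $c$. The faces of $c$ have at least $k+3$ elements, so none contains both $v$ and $v'$. Write $c=v*c_1+c_2$, where $c_2$ avoids $v$. Then $c_1$ is a chain of $L^{(k)}|_W$, and comparing the terms that contain $v$ gives $z=-\partial c_1$. Lemma \ref{lem:hom} now applies to $L$.
\end{proof}

\begin{theorem}\label{thm:max}
Let $R$ be a local rule. Suppose that each $R$-chordal complex of dimension at most $d$ has sequentially Cohen--Macaulay dual over some field. Then all these complexes are link-chordal, provided that
\begin{compactenum}[\rm (1)]
\item $d\le2$, or
\item the link of the largest vertex in an $R$-chordal labeling is always $R$-chordal.
\end{compactenum}
\end{theorem}

\begin{proof}
We use induction on the number of vertices. Let $v$ be the largest vertex in an $R$-chordal labeling of $\Delta$. By induction, $\del(v,\Delta)$ is link-chordal. Form $L$ and $\Theta$ as in Lemma \ref{lem:twin}. The neighborhood of $v'$ in $\Theta$ is isomorphic to that of $v$ in $\Delta$, and $\del(v',\Theta)=\Delta$. Hence $\Theta$ is $R$-chordal, of the same dimension as $\Delta$.

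By Lemma \ref{lem:twin}, $v$ is $\partial$-simplicial and $L^\vee$ is sequentially Cohen--Macaulay. In case (1), $L$ is a graph, and it has no induced cycle of length at least four by Lemma \ref{lem:hom} with $k=1$. In case (2), $L$ is link-chordal by induction. In both cases $v$ is link-simplicial.
\end{proof}

\begin{corollary}\label{cor:norule}
Among complexes of dimension at most two, no local rule characterizes those with shellable dual. The same holds for sequentially Cohen--Macaulay duals, over a given field, some field, or every field.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:max}, all complexes in the class would be link-chordal. The complex of Example \ref{ex:ABL} is in the class and is not link-chordal.
\end{proof}

\subsection{Deleting above a face}

In a pure $2$-complex, \emph{deleting above} a vertex or edge $F$ means keeping the subcomplex generated by the triangles that do not contain $F$. A rule for such deletions is \emph{local} if it depends only on the isomorphism type of the pair formed by $F$ and the set of triangles whose vertices lie in the star of $F$. Ridge-chordality \cite{BYZ17} is defined by such a rule.

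\begin{proposition}\label{prop:ridge}
No local rule has the property that a pure $2$-complex $\Delta$ can be stripped of all triangles by allowed deletions if and only if $I_2(\Delta)$ has a linear resolution. This holds over a given field, some field, or every field.
\end{proposition}

\begin{proof}
Suppose there is such a rule. Let $D$ be the barycentric subdivision of a triangulated dunce hat. It is flag and contractible, and each edge lies in at least two triangles. By \eqref{eq:H2}, the rule allows deleting above some face $F$ of $D$. Let $S$ be the star of $F$. Since $D$ is flag and $2$-dimensional, the only triangles of $D$ on $V(S)$ are those of $S$.

There is a cycle $C$ of length at least four that bounds a disk in $S$ and has no edge containing $F$. If $F$ is a vertex, take a cycle in its link. If $F$ is an edge, take the boundary of the union of two triangles containing it. Let $D'=S\cup(z*C)$, with $z$ a new vertex.

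The rule allows deleting above $F$ in $D'$ as well. What remains is the disk $z*C$, which can be stripped by \eqref{eq:H2}. So $D'$ can be stripped. But $D'$ contains a $2$-sphere and no boundary of a tetrahedron, which contradicts \eqref{eq:H2}.
\end{proof}

\section{Chordality versus shellability}

Recall that a squarefree ideal generated in one degree has linear quotients if and only if the complements of its generators are the facets of a shellable complex \cite{HHZ04}.

\begin{theorem}\label{thm:NP}
For each $d\ge2$, it is NP-complete to decide whether a $d$-dimensional complex has shellable Alexander dual. For $d=2$, this remains true for complexes whose dual is pure and Cohen--Macaulay over every field, and whose missing faces are all triples.
\end{theorem}

We reduce from 3-SAT. As in \cite{Tan16,GPPTW19}, one literal of each variable is chosen, and the value of the formula is fed back to release the other literals. The new difficulty is that a completion may add any triple of vertices, however far apart they lie in the construction. We control these triples by weak saturation, which Tancer and Tyomkyn \cite{TT25} related to shellability in a different setting.

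\subsection{The construction}

Let $\Phi$ be a formula in variables $x_1,\dots,x_r$, with at least two clauses, each having three literals. We build a vertex set $U$, a set $M$ of \emph{marked edges}, and a set $K$ of triples, out of gates and wires.

\smallskip\noindent\textbf{Gates.} Different gates have disjoint vertex sets. Some marked edges of a gate are \emph{ports}, and each port is an input or an output. Each port has a chosen endpoint, its \emph{base}, and different ports have different bases.
\begin{compactitem}
\item A \emph{triangle gate} has three vertices, one triple, and three marked edges, all of them ports. It is an \emph{AND gate} if it has two inputs and one output. It is a \emph{variable gate} if it has one input and two outputs.
\item An \emph{OR gate} has vertices $a,b,c,d,e,p,q$, with
\begin{align*}
\text{marked edges:}\quad& ab,\ bq,\ eq,\ de,\quad ad,\ dp,\ cp,\ bc,\quad ac,\ ae,\ ce;\\
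\text{triples:}\quad& abq,\ beq,\ deq,\quad adp,\ cdp,\ bcp,\quad abc,\ ade,\ ace.
\end{align*}
Its inputs are $ab$ and $ad$, with bases $b$ and $d$. Its output is $ce$, with base $c$. The permutation $(b\,d)(c\,e)(p\,q)$ preserves both lists and exchanges the inputs.
\end{compactitem}

\smallskip\noindent\textbf{Wires.} A \emph{wire} runs from an output $uu'$, with base $u$, to an input $ww'$ of another gate, with base $w$. It consists of a new vertex $v$, the marked edges $uv$ and $vw$, and the triples $uu'v$, $uvw$, $vww'$. We call $uvw$ its \emph{middle triple}.

\smallskip\noindent\textbf{The circuit.}
\begin{compactitem}
\item For each $i$, take a variable gate, and name its outputs $x_i$ and $\bar x_i$.
\item For each literal $\ell$, take an AND gate, the \emph{buffer} of $\ell$, and wire the port $\ell$ to both its inputs.
\item For each clause, compute $(\ell_1\vee\ell_2)\vee\ell_3$ from the outputs of the buffers, using two OR gates.
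\item Compute the conjunction of the clauses with a chain of AND gates. Wire its output to the input of every variable gate.
\end{compactitem}
Each input receives exactly one wire. Finally, take a new vertex $0$, let $V=U+0$, and put
\[H=K\cup\{0xy:\ xy\text{ an unmarked pair in }U\}.\]
This takes polynomial time. We record two facts.
\begin{compactenum}[(F1)]
\item The vertex $v$ of a wire lies on just two marked edges, $uv$ and $vw$, and $uw$ is unmarked. No other vertex is joined by marked edges to both $u$ and $w$, since it would be the vertex of a second wire into the same input.
\item $|M|-|K|=r$. Indeed, each gate contributes $2$ and each wire $-1$. A variable gate receives one wire, and every other gate receives two.
\end{compactenum}

A \emph{cochain} with values in a group assigns an element $g(x,y)=g(y,x)^{-1}$ to each oriented marked edge, and the identity to all other pairs in $V$. A triple $xyz$ is \emph{flat} if $g(x,y)g(y,z)g(z,x)=1$. For any group elements $\alpha,\beta$, the triples of an OR gate are flat under
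\begin{equation}\label{eq:OR}
\begin{gathered}
g(a,b)=g(q,b)=g(q,e)=g(d,e)=\alpha,\qquad g(a,d)=g(p,d)=g(p,c)=g(b,c)=\beta,\\
g(a,c)=\alpha\beta,\qquad g(a,e)=\beta\alpha,\qquad g(c,e)=(\alpha\beta)^{-1}\beta\alpha .
\end{gathered}
\end{equation}
Conversely, flatness forces these values once the inputs are given. So the output is a commutator of the inputs, and it is trivial as soon as one input is.

\begin{lemma}\label{lem:isCM}
$\chi(\Delta(H))=1-r$, and $H$ has no clique of size four. The complex $\Delta(H)^\vee=\Gamma(H)$ is Cohen--Macaulay over every field.
\end{lemma}

\begin{proof}
The faces containing $0$ generate a cone. Contracting it leaves one vertex, a $1$-cell for each edge in $M$, and a $2$-cell for each triple in $K$. So $\chi=1-r$ by (F2).

In $H_1$, a wire identifies its two edges and its two ports, up to sign. The outputs of OR gates vanish, by the relations behind \eqref{eq:OR}. Hence the inputs of the variable gates vanish, and $\bar x_i=\pm x_i$. Following the circuit, every marked edge is a combination of $x_1,\dots,x_r$. Thus, over any field, $\dim H_1\le r$, and so $\dim H_2=\dim H_1-r=0$. In particular there is no clique of size four. We conclude by \eqref{eq:H2} and Lemma \ref{lem:hom}.
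\end{proof}

\subsection{From satisfying assignments to shellings}

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $H$ is completable.
\end{lemma}

\begin{proof}
While triples are being added, call a pair $xy\subseteq U$ \emph{dead} if $0xy$ is present, and \emph{alive} otherwise. To \emph{kill} $xy$ is to add $0xy$. Initially the alive pairs are the marked ones. The set $N(0xy)$ consists of the $s\in U$ such that $xys$ is present and $xs$, $ys$ are dead.

Fix a satisfying assignment, and first kill the ports of the true literals. At these steps $N=\emptyset$. Then repeat the following for as long as possible. Choose an unused wire whose source $uu'$ is dead. Kill $uv$, $vw$, $ww'$ in this order, and let the receiving gate react as described below. The three sets $N$ are $\{u'\}$, $\{u\}$, $\{v\}$. For the last one, we use that every triple of the receiving gate that contains $ww'$ has another alive edge; this is clear from the reactions.

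\emph{Triangle gates.} As soon as two ports are dead, kill the third. Its wires are still unused, so $N$ consists of the opposite vertex of the gate.

\emph{OR gates, first input.} By symmetry, say it is $ab$. Add the following triples, from left to right:
\[
\begin{array}{c|cccccccc}
t&0bq&0eq&0de&abp&acp&acd&cde&0ce\\\hline
N(t)&\{a\}&\{b\}&\{q\}&\{0\}&\{b\}&\{p\}&\{a\}&\{d\}
\end{array}
\]
No vertex of $U$ outside the gate occurs in these sets. Indeed, such a vertex forms a triple with at most one pair of the gate, that pair is a port, and the wires leaving $ce$ are unused. After these steps the output is dead, and $abcp$, $acdp$, $acde$ are cliques.

\emph{OR gates, second input.} When $ad$ is killed, the triples of the gate containing it are $adp$, $ade$, $acd$, and the edges $dp$, $ae$, $ac$ are alive. Continue with
\[
\begin{array}{c|ccccc}
t&0dp&0cp&0ac&0bc&0ae\\\hline
N(t)&\{a\}&\{d\}&\{d,p\}&\{a,p\}&\{c,d\}
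\end{array}
\]
The last three steps are allowed: they kill the last alive pair in the cliques $acdp$, $abcp$, $acde$, respectively.

Since the assignment satisfies $\Phi$, the output of the conjunction eventually dies. Then the inputs of the variable gates die, then the false literals, and then all remaining marked edges. At this point all triples containing $0$ are present. Let $K'$ be the set of present triples in $U$.

We claim that $\Delta(K')$, on the vertex set $U$, is link-chordal; see Example \ref{ex:dim2}. The link of a wire vertex is a path together with isolated vertices, so we delete the wire vertices first. Every remaining triple lies within one gate. The vertices of triangle gates can be deleted in any order. In an OR gate whose first input was $ab$, delete $q$, $b$, $p$ in this order. Apart from isolated vertices, their links are the path $a,b,e,d$ and the $3$-cycles $acp$ and $acd$, both of which are in $K'$. Then delete the vertices of the clique $acde$. This proves the claim.

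By Lemma \ref{lem:add}, $K'$ is completable on $U$. The same steps are allowed on $V$, because all triples containing $0$ are present.
\end{proof}

\subsection{From shellings to satisfying assignments}

\begin{lemma}\label{lem:no}
If $H$ is completable, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a completion. Let $B$ be the set of triples $t$ for which $N(t)=\emptyset$ when $t$ is added. Adding $t$ enlarges the complex of cliques by the sets between $t$ and $t\cup N(t)$. This raises its Euler characteristic by $1$ if $t\in B$, and leaves it unchanged otherwise. We start from $\Delta(H)$ and end with a simplex, so $|B|=r$ by Lemma \ref{lem:isCM}.

Call a set of triples \emph{closed} if no $4$-set contains exactly three of its members. Each added triple outside $B$ is the last triple of some $4$-set. Therefore
\begin{equation}\label{eq:closed}
\text{a closed set that contains $H\cup B$ contains all triples.}
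\end{equation}
The flat triples of any cochain form a closed set. Indeed, three triples of a $4$-set share a vertex $s$. If they are flat, then $g(x,y)=g(x,s)g(s,y)$ on the other three vertices, so the fourth triple is flat.

\smallskip\emph{Step 1: locating $B$.} The \emph{edges of a literal} $\ell$ are the port $\ell$, the marked edges of the two wires leaving it, and the two inputs of its buffer. Let $S_i$ be the set of edges of $x_i$ and of $\bar x_i$. Let $\varphi_i$ be its indicator function, viewed as a cochain with values in $\mathbb F_2$. Every triple of $H$ has zero or two edges in $S_i$, so it is flat for $\varphi_i$.

No nonempty sum of the $\varphi_i$ makes all triples flat, as one sees from a triple formed by $0$ and a port $x_i$. By \eqref{eq:closed}, no such sum makes all triples of $B$ flat. So the $r\times r$ matrix $(\varphi_i(\partial t))_{i,\,t\in B}$ is invertible. The graphs $S_i$ are vertex-disjoint, so a triple has edges in at most one of them. The matrix is therefore a permutation matrix. Write $B=\{t_1,\dots,t_r\}$, where $t_i$ has an odd number of edges in $S_i$.

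By (F1), a triple with three marked edges lies in a gate, and so it has an even number of edges in $S_i$. Hence $t_i$ has exactly one edge $f_i\in S_i$, and at most one other marked edge $f_i'$. If $f_i'$ exists, its common vertex with $f_i$ is not a wire vertex, since the two edges of a wire lie both in $S_i$ or both outside it. Say $f_i$ is an edge of the literal $\ell_i$. There are three cases:
\begin{compactenum}[(A)]
\item $f_i'$ does not exist.
\item The common vertex is in the buffer of $\ell_i$. Then $f_i'$ is the output of this buffer, or the first edge of a wire leaving it.
\item The common vertex is in the $i$-th variable gate. Then $f_i'$ is the input of this gate, or the last edge of the wire entering it. Also, $f_i$ is the port $\ell_i$, or the first edge of a wire leaving it.
\end{compactenum}
Declare $\ell_i$ true in cases (A) and (B), and false in case (C). This defines an assignment. Suppose, for a contradiction, that it does not satisfy $\Phi$.

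\smallskip\emph{Step 2: a cochain.} Evaluating the circuit gives a truth value to each port and each wire. The inputs of the variable gates are false. We define a cochain with values in the symmetric group on four letters, using $\sigma=(1\,2)$, $\tau=(3\,4)$ and $\rho=(2\,3)$.
\begin{compactitem}
\item In a variable gate, the true literal gets $1$ and the other two ports get $\sigma$.
\item In an AND gate, a true input gets $1$, a false first input gets $\sigma$, and a false second input gets $\tau$. The output gets the product of the two inputs.
\item In an OR gate, use \eqref{eq:OR}. Take $\alpha=1$ if the input $ab$ is true, and $\alpha=\sigma$ otherwise. Take $\beta=1$ if the input $ad$ is true, and $\beta=\rho$ otherwise.
\item On a wire, put $g(u,v)=g(u,u')$ and $g(w,v)=g(w,w')$.
\end{compactitem}
The involutions $\sigma,\tau$ are distinct and commute, while $\sigma,\rho$ do not commute. So a port has a nontrivial value exactly when it is false, and the same holds for both edges of a wire. All triples of $H$ are flat, except possibly the middle triples of false wires.

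Each $t_i$ is flat. In cases (A) and (B), all its edges have value $1$. In case (C), two of its edges have value $\sigma$ and the third has value $1$.

\smallskip\emph{Step 3: a closed set.} Let $T$ consist of the flat triples and the middle triples of false wires. Then $H\cup B\subseteq T$. A triple with exactly one nontrivial edge is not in $T$. In particular, $T$ misses the triple formed by $0$ and the input of a variable gate. To contradict \eqref{eq:closed}, it remains to show that $T$ is closed.

Let $Q$ be a $4$-set. If $Q$ contains no middle triple of a false wire, then the members of $T$ in $Q$ are its flat triples, and there cannot be exactly three. Otherwise $Q=\{u,v,w,s\}$, where $uvw$ is such a middle triple. The edges $uv$ and $vw$ are nontrivial. By (F1), $uw$ and $sv$ are trivial, and so is at least one of $su$, $sw$. By symmetry, say $sw$ is trivial. Then $svw$ has exactly one nontrivial edge. So does $suw$ if $su$ is nontrivial, and so does $suv$ if $su$ is trivial. Thus at least two triples of $Q$ are outside $T$.
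\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NP}]
The dual has polynomially many facets, so a shelling is a certificate that can be checked in polynomial time. The case $d=2$ follows from Lemmas \ref{lem:add}, \ref{lem:isCM}, \ref{lem:yes} and \ref{lem:no}.

To raise the dimension, let $\Delta$ be $d$-dimensional on a set $V$ with $|V|\ge d+3$, and let $w$ be a new vertex. Put
\[\Delta^+=(w*\Delta)\cup\{F\subseteq V:|F|\le d+2\},\]
a complex of dimension $d+1$. By \eqref{eq:dual}, the deletion of $w$ from $(\Delta^+)^\vee$ is $\Delta^\vee$. The link of $w$ consists of all subsets of $V$ of size at most $|V|-d-3$, so it is shellable. The vertex $w$ is shedding, since $\Delta^\vee$ contains all subsets of $V$ of size $|V|-d-2$. A complex with a shedding vertex whose link and deletion are shellable is shellable \cite[Lemma 6]{Wac99}. So if $\Delta^\vee$ is shellable, then so is $(\Delta^+)^\vee$.

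Now iterate this operation, starting from $\Delta(H)$ on $n$ vertices. All new facets of the dual have size $n-4$, while those of $\Gamma(H)$ have size $n-3$. So if the final dual is shellable, then $\Gamma(H)$ is shellable too.
\end{proof}

The cubic ideals $I_2(\Delta(H))$ give the last sentence of Main Theorem \ref{mt:3}. Multiplying them by new variables gives the same statement in every degree at least three.

\subsection{Comparison with Cohen--Macaulayness}

Shellability is the only hard one among the three properties of the dual.

\begin{proposition}[essentially Bayer--Stillman]\label{prop:CM}
Fix $d$ and a prime field $\kk$. For $d$-dimensional complexes $\Delta$, one can decide in deterministic polynomial time whether $\Delta^\vee$ is sequentially Cohen--Macaulay over $\kk$.
\end{proposition}

\begin{proof}
For $k>d$, the ideal $I_k(\Delta)$ always has a linear resolution. So by Lemma \ref{lem:hom} it suffices to test, for each $m\le d+1$, whether $I=I_{m-1}(\Delta)$ is $m$-regular in the polynomial ring $S$ on $x_1,\dots,x_n$. Regularity is unchanged by field extension. Choose distinct scalars $a_1,\dots,a_n$: integers in characteristic zero, and elements of a field of size at most $pn$ in characteristic $p$. Put $h_i=\sum_j a_j^{i-1}x_j$ and $J_i=(I,h_1,\dots,h_{i-1})$. The $h_i$ span all linear forms.

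By \cite[Theorem 1.10]{BS87}, $I$ is $m$-regular if $(J_i:h_i)_m=(J_i)_m$ for all $i$, and the converse holds provided each $(J_i:h_i)/J_i$ has finite length. These equalities are rank computations in degrees $m$ and $m+1$, so they take polynomial time.

It remains to check the finiteness. The module $(J_i:h_i)/J_i$ is a quotient of the Koszul homology $H_1(h_1,\dots,h_i;S/I)$. Since $I$ is monomial, $S/I$ has a finite filtration whose quotients are shifts of polynomial rings in subsets of the variables. On each of these rings, by the Vandermonde determinant, $h_1,\dots,h_i$ either are linearly independent or span all linear forms. In both cases $H_1$ has finite length, and so the same is true for $S/I$.
\end{proof}

\end{document}
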